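\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{property}{Property}
\newcommand{\pr}{{\rm pr}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pf}[1]{\vskip 10pt\noindent{\sc Proof of #1.}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{The Price of Adaptive FDR Control\\ Under Arbitrary Block Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $p$-values fall into independent blocks of size at most $s$. Guo and Sarkar gave an adaptive Benjamini-Hochberg method that controls the false discovery rate (FDR) if the dependence within blocks is positive and a tuning parameter $\lambda$ is close to one. We remove both restrictions. The first turns out to be essential for their method, whose worst-case FDR without it is $s$ times the nominal level. A small random perturbation of the estimated number of true nulls restores finite-sample control, for every $\lambda\in(0,1)$ and every dependence within blocks. It adds at most $\sqrt{2(s-1)W}+O(s)$ to the number $W$ of $p$-values above $\lambda$. For $\lambda=1/2$, among other values, we prove that no procedure can avoid a price of this order, and that the constant $\sqrt2$ is optimal among procedures that reject the smallest $p$-values. Under positive dependence, and for the familywise error rate (FWER), we obtain uniform improvements of the methods of Guo and Sarkar for all $\lambda$, without randomization.
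\end{abstract}

\section{Introduction}

Tests carried out on different chromosomes, assay plates or study sites can often be treated as independent, while little is known about tests that share a chromosome, plate or site. The $p$-values then form independent blocks with unspecified dependence inside each block. When many null hypotheses are false, one would also like to estimate the number of true nulls and use the estimate to sharpen the method of Benjamini and Hochberg (BH, 1995), as Storey, Taylor and Siegmund (2004) did for independent $p$-values.

Guo and Sarkar (2016) showed that this is possible in finite samples, under two restrictions. The $p$-values within a block must be positively dependent. Also, with $b$ blocks, the tuning parameter of the estimate must satisfy $\lambda\ge(2b+3)^{-2/(b+2)}$. This excludes the usual choice $\lambda=1/2$ once $b\ge6$, and requires $\lambda>0.98$ when $b=1000$. Nguyen and Fithian (2025) later developed powerful procedures that allow any dependence within blocks, and more generally along the edges of a known graph, but these do not estimate the number of true nulls.

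The natural question is whether the theorem of Guo and Sarkar holds with neither restriction. We show that the restriction on $\lambda$ can be dropped, even for a uniformly more powerful method (Theorem 1). Positive dependence cannot be dropped (Result 2), and the method cannot be repaired by adding rejections to it. Our main results are an adaptive method that is valid with neither restriction (Theorem 2) and a lower bound showing that its square-root correction to the estimate is necessary (Theorem 3). To our knowledge, neither such a method nor such a bound has been available before.

\section{Preliminaries}

Block $i=1,\ldots,b$ contains the null hypotheses $H_{ij}$ with $p$-values $P_{ij}$, $j=1,\ldots,s_i$, and $m_i$ of these hypotheses are true. Put
\[
n=\sum_i s_i,\qquad s=\max_i s_i,\qquad d=s-1 .
\]
We write $\bP$ for all the $p$-values and $\bP^{(-i)}$ for those outside block $i$.

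\begin{assumption}[Arbitrary block dependence]
The $b$ blocks of $p$-values are mutually independent, and $\pr(P_{ij}\le u)\le u$ for all $u\ge0$ whenever $H_{ij}$ is true.
\end{assumption}

Nothing else is assumed about the false nulls. We speak of \emph{positive block dependence} if, in addition,
\begin{equation}\label{pos}
E\{\phi(P_{i1},\ldots,P_{is_i})\mid P_{ij}\le u\}\ \mbox{ is non-decreasing in } u\in(0,1]
\end{equation}
for every true $H_{ij}$ and every bounded coordinatewise non-decreasing $\phi$. If a procedure makes $R$ rejections, $V$ of them false, then ${\rm FDR}=E(V/R)$ with $0/0=0$, and ${\rm FWER}=\pr(V\ge1)$. For a randomized procedure these include its auxiliary randomness.

Fix $\lambda\in(0,1)$. Let $W_i$ be the number of $p$-values in block $i$ that exceed $\lambda$, and let $W=\sum_iW_i$ and $W^{(-i)}=W-W_i$. The \emph{censored} $p$-values are obtained by replacing each $P_{ij}>\lambda$ with $\infty$.

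Let $M_i=\min_jP_{ij}$, with ordered values $M_{(1)}\le\cdots\le M_{(b)}$. The \emph{two-stage BH method with step $t>0$} finds $B(t)=\max\{k:M_{(k)}\le kt\}$ and rejects $H_{ij}$ if $P_{ij}\le B(t)t$. It rejects nothing if there is no such $k$. Let $B_i(t)$ be the value of $B(t)$ when $M_i$ is replaced by zero, which is a function of $\bP^{(-i)}$. If $H_{ij}$ is rejected, then $R\ge B(t)=B_i(t)$. Hence
\begin{equation}\label{loo}
\frac{I(H_{ij}\mbox{ is rejected})}{R}\le\frac{I\{P_{ij}\le B_i(t)t\}}{B_i(t)} .
\end{equation}
The adaptive method of Guo and Sarkar, which we call the GS method, is the two-stage BH method with step $\alpha/\widehat n_0^{\rm GS}$, where
\[
\widehat n_0^{\rm GS}=\frac{W+s}{1-\lambda}.
\]
Their Theorem 1 and Result 2 show that its FDR is at most $\alpha$ if the null $p$-values are uniform, the block dependence is positive, and $\lambda\ge(2b+3)^{-2/(b+2)}$.

\section{Adaptive FDR control under block dependence}

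We deal first with the range of $\lambda$ and then with the dependence within blocks. Proofs not given in the text are in the Appendix.

Give each block its own estimate of the number of true nulls,
\[
\widehat n_{0i}=\kappa\,(W^{(-i)}+s_i),\qquad \kappa=\frac{1-\lambda^b}{1-\lambda}.
\]
It depends only on $\bP^{(-i)}$ and is smaller than $\widehat n_0^{\rm GS}$.

\begin{result}
Under Assumption 1, for every $\lambda\in(0,1)$,
\begin{equation}\label{moment}
\sum_{i=1}^b m_i\,E\left(\frac1{\widehat n_{0i}}\right)\le1 .
\end{equation}
Equality holds if all nulls are true and each block consists of copies of one uniform $p$-value.
\end{result}

\begin{definition}[Adaptive BH under positive block dependence]
Order the $n$ values $Q_{ij}=\widehat n_{0i}P_{ij}$ and find $R=\max\{r:Q_{(r)}\le r\alpha\}$. Reject $H_{ij}$ if $Q_{ij}\le R\alpha$, and reject nothing if there is no such $r$.
\end{definition}

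\begin{theorem}
For every $\lambda\in(0,1)$, the method in Definition 1 controls the FDR at $\alpha$ under positive block dependence. It rejects every hypothesis that the GS method rejects.
\end{theorem}

\begin{remark}\rm
Result 1 also verifies Property 1 of Guo and Sarkar for $\widehat n_0^{\rm GS}$, so their own methods are valid for all $\lambda$. For $s=1$, Definition 1 is the Storey+ procedure of Ignatiadis, Wang and Ramdas (2026). Our proof carries their leave-one-out approach over to blocks, using a convexity comparison of the kind found in Meah and D\"ohler (2023). Heesen and Janssen (2015) obtained adaptive FDR control in a block model under a martingale condition, and the factor $1-\lambda^b$ appears in their Example 6.1.
\end{remark}

Without positive dependence, the other $p$-values in the block of a small null $p$-value can change $W$ by up to $d$. This barely changes the estimate, but it can change the number of rejections greatly. The next result gives the exact size of the effect. Our lower bounds use the condition
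\begin{equation}\label{integer}
q(1-\lambda)\mbox{ is an integer for some }q\in\{1,\ldots,s\},
\end{equation}
which holds for $\lambda=1/2$ and every $s\ge2$.

\begin{result}
Under Assumption 1, the GS method has ${\rm FDR}\le s\alpha$. If \eqref{integer} holds, the supremum of ${\rm FDR}/\alpha$ over $b$, $\alpha$ and the distributions satisfying Assumption 1 equals $s$.
\end{result}

We avoid this factor by adding enough noise to the estimate to hide the contribution of any one block. The resulting estimate can be used with any family of non-adaptive procedures that has the following property.

\begin{property}
For each $t>0$, $\cR_t$ is a rejection set containing no hypothesis with $P_{ij}>\lambda$. It is jointly measurable in $t$ and the data, and may use independent auxiliary randomness. Under Assumption 1, for every true $H_{ij}$ and every value of $\bP^{(-i)}$,
\[
E\left[\frac{I\{(i,j)\in\cR_t\}}{|\cR_t|}\;\Big|\;\bP^{(-i)}\right]\le t .
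\]
\end{property}

By \eqref{loo}, the two-stage BH method applied to the censored $p$-values has Property 1. Further examples are given in Definition 3 and Remark 2.

\begin{definition}[Adaptive BH under arbitrary block dependence]\mbox{}
\begin{enumerate}
\item Choose a family $\cR_t$ with Property 1.
\item Draw $U$ uniformly from $(0,1)$, independently of everything else, and put
\[
\widehat n_0^{U}=\kappa\left(\sqrt{W+s}+U\sqrt{d/2}\right)^2 .
\]
\item Reject the hypotheses in $\cR_t$ for $t=\alpha/\widehat n_0^{U}$.
\end{enumerate}
\end{definition}

\begin{theorem}
For all block sizes and all $\alpha,\lambda\in(0,1)$, the method in Definition 2 controls the FDR at $\alpha$ under arbitrary block dependence.
\end{theorem}

The cutoff of the two-stage BH method grows with the number of significant blocks, which may be far below the number of significant hypotheses. The following family, defined for $s\ge2$, counts the hypotheses. It is meant for problems with many more discoveries than $s$.

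\begin{definition}[Perturbed BH with step $t$]
Let $C(x)$ be the number of censored $p$-values not exceeding $xt$. For $k\ge2$, let $I_k=(4^{k-1}d,\,4^kd]$ and draw $\xi_k$ uniformly from $[3\cdot2^kd,\,6\cdot2^kd]$, independently. Call $x\in I_k$ feasible if $C(x)\ge x+\xi_k$. Reject the hypotheses whose censored $p$-values are at most $Xt$, where $X$ is the largest feasible point. Reject nothing if no point is feasible.
\end{definition}

\begin{result}
The family in Definition 3 has Property 1. When it is used in Definition 2, the following holds for every outcome of the randomization. If $r\ge152d$ of the $p$-values are at most $\min\{\lambda,\,r\alpha'/\widehat n_0^{\rm GS}\}$, where
\begin{equation}\label{factor}
\frac{\alpha'}{\alpha}\le\left(1-12\sqrt{\frac dr}\right)\left(1+\sqrt{\frac d{2(W+s)}}\right)^{-2},
\end{equation}
then all the corresponding hypotheses are rejected.
\end{result}

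Thus, when $s$ is small compared with $W$ and with the number of discoveries, we recover all the rejections of the censored Storey-type adaptive BH method at level $\{1-o(1)\}\alpha$. If $\alpha\le\lambda$ and the ordinary BH method makes $r\ge152d$ rejections, we recover all of them as soon as $\widehat n_0^{\rm GS}/n$ is below the right side of \eqref{factor}.

\begin{remark}\rm
Nguyen and Fithian (2025) study procedures that reject only $p$-values at most $t|\cR_t|$, whose rejection sets can only grow as $p$-values decrease, and whose decision on $H_{ij}$ ignores the rest of block $i$. These include their IndBH procedure and its refinements. Applied to the censored $p$-values, all have Property 1, by the proof of their Theorem 1. Indeed, given $\bP^{(-i)}$, $H_{ij}$ is rejected when $P_{ij}$ lies in an interval with endpoints $0$ and $c$, and raising $P_{ij}$ towards $c$ shows that then $|\cR_t|\ge c/t$. Theorem 2 therefore makes all these procedures adaptive. Ramdas (2026) improves IndBH in a different way, through closure with e-values.
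\end{remark}

\begin{remark}\rm
Theorem 2 extends beyond blocks. Suppose that each true null $P_a$ is independent of the $p$-values outside a known neighborhood, which contains $a$ and has at most $s$ elements. This covers $m$-dependent sequences. Use the neighborhood in place of the block in Property 1, and take $\kappa=1/(1-\lambda)$. The proofs of Theorem 2 and Result 3 are unchanged, except that \eqref{moment} is replaced by
\[
\sum_{a\ {\rm true}}E\left(\frac{1-\lambda}{W^{(-a)}+s}\right)
\le\sum_{a\ {\rm true}}E\left\{\frac{I(P_a>\lambda)}{W^{(-a)}+s}\right\}\le1 .
\]
Here $W^{(-a)}$ counts the $p$-values above $\lambda$ outside the neighborhood, so that $W^{(-a)}+s\ge W$.
\end{remark}

\begin{remark}\rm
Hiding the influence of one unit by noise is the basic idea of differential privacy (Dwork, McSherry, Nissim and Smith, 2006). Other kinds of randomization have been used for FDR control under dependence by Fithian and Lei (2022) and Xu and Ramdas (2023).
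\end{remark}

\section{Optimality of the correction}

One might hope that some other procedure does as well as Definition 2 with a smaller correction, or with none. To make this precise, fix $s$ and $\lambda$. For a positive function $g$, let $\mathcal A_g$ be the rejection set of the two-stage BH method with step $\alpha(1-\lambda)/g(W)$, applied to the censored $p$-values.

\begin{definition}
The function $g$ is attainable if, for every $b$ and every $\alpha\in(0,1)$, some possibly randomized procedure for $b$ blocks of size $s$ controls the FDR at $\alpha$ under Assumption 1 and always rejects the hypotheses in $\mathcal A_g$.
\end{definition}

A \emph{threshold procedure} is one that, whenever it rejects a hypothesis, also rejects all those with equal or smaller $p$-values. Its cutoff may depend on the data in any way. Definition 2 with the two-stage BH method is a threshold procedure. Since the two-stage rejection set grows with $t$, Theorem 2 shows that threshold procedures attain
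\[
g(W)=\left(\sqrt{W+s}+\sqrt{d/2}\right)^2=W+\sqrt{2dW}+O(s).
\]

\begin{theorem}
Let $s\ge2$ and let $\lambda$ satisfy \eqref{integer}. Suppose that $g(W)\le W+\gamma\sqrt{dW}$ for all large $W$.
\begin{itemize}
\item[(a)] If $g$ is attainable by threshold procedures, then $\gamma\ge\sqrt2$.
\item[(b)] If $g$ is attainable by any procedures, then $\gamma\ge0.48$.
\end{itemize}
\end{theorem}

The GS method corresponds to $g(W)=W+s$. So for some $b$ and $\alpha$, no procedure that contains its rejections controls the FDR under arbitrary block dependence. Replacing $s$ by a larger constant in the estimate does not change this.

\section{Adaptive FWER control under block dependence}

The FWER does not involve the total number of rejections, and no correction is needed to control it.

\begin{definition}[Adaptive Bonferroni under block dependence]
Reject $H_{ij}$ if $P_{ij}\le\alpha/\widehat n_{0i}$.
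\end{definition}

\begin{theorem}
For every $\lambda\in(0,1)$, this method has ${\rm FWER}\le E(V)\le\alpha$ under arbitrary block dependence. In the equality case of Result 1, $E(V)=\alpha$.
\end{theorem}

Indeed, $P_{ij}$ is independent of $\widehat n_{0i}\ge1$, so $E(V)\le\alpha\sum_im_iE(1/\widehat n_{0i})$, with equality for uniform nulls, and Result 1 applies. The cutoff exceeds the cutoff $\alpha/\widehat n_0^{\rm GS}$ of Guo and Sarkar's adaptive Bonferroni method.

\section{Numerical examples}

We first show by exact calculation that the GS method can fail at $\alpha=0.05$, with uniform nulls and with $\lambda$ in its original range. Take $b=98$, $s=11$ and $\lambda=0.9>199^{-1/50}$. The step is $t_0=0.005/108$ when $W=97$, and $t_1=0.005/109$ when $W=98$.

Each of the first 97 blocks has ten true nulls, with $p$-values $U_i+j/10$ modulo one for independent uniform $U_i$. Exactly one of these exceeds $\lambda$, and their minimum $M_i$ is uniform on $(0,0.1)$. The eleventh null is false, with $p$-value $1$ if $M_i\le t_1$ and $0.9$ otherwise. The last block consists of false nulls with $p$-values $(2t_0,0.9,\ldots,0.9)$.

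Fix $i\le97$, and consider the event that, for every $k$, the $k$th smallest of the other 96 random minima exceeds $3kt_0$. By the identity of Simes (1986), its probability is $1-96\cdot30t_0=13/15$. On this event none of those blocks is significant, since $k\ge1$ significant ones would give a cutoff of at most $(k+2)t_0\le3kt_0$. If also $M_i\le t_1$, then $W=98$ and the only rejection is a true null in block $i$. If instead $t_1<M_i\le2t_0$, then $W=97$ and that null is one of two rejections. Summing over $i$,
\[
{\rm FDR}\ge97\cdot\frac{13}{15}\cdot10\left(t_1+\frac{2t_0-t_1}2\right)>0.058 .
\]

The cost of protection is modest in large problems. With $s=5$ and $W=5000$, $\widehat n_0^U$ exceeds $\widehat n_0^{\rm GS}$ by at most $4.1\%$, and by at most $2.1\%$ on average over $U$. Correcting the GS method by its worst-case factor would multiply the estimate by five.

\section{Concluding remarks}

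Adaptive FDR control under block dependence needs neither positive dependence nor a restriction on $\lambda$. Giving up positive dependence raises the estimate by a relative amount of order $\sqrt{s/W}$, and among threshold procedures we have found the exact constant.

Some questions remain. For unrestricted procedures we know only that the constant lies between $0.48$ and $\sqrt2$. Theorem 3 assumes \eqref{integer}, and it concerns corrections that work at every level, since its proof lets $\alpha$ tend to zero. A correction tailored to one fixed $\alpha$ might be smaller. We have not optimized the constant 12 in \eqref{factor}. Finally, we do not know whether a non-randomized procedure can match the guarantee of Definition 2.

\section*{Appendix}

\pf{Result 1} Let $V_k\le W_k$ be the number of true null $p$-values above $\lambda$ in block $k$. Then $0\le V_k\le m_k$ and $E(V_k)\ge m_k(1-\lambda)$. Let $\epsilon_1,\ldots,\epsilon_b$ be independent Bernoulli variables with mean $1-\lambda$. Bounding a convex non-increasing $f$ by its chord on $[0,m_k]$ gives $Ef(V_k)\le Ef(m_k\epsilon_k)$. We apply this to one block at a time and then use $s_i\ge m_i$:
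\[
\sum_iE\left\{\frac{m_i(1-\lambda)}{W^{(-i)}+s_i}\right\}
\le\sum_iE\left(\frac{m_i\epsilon_i}{\sum_{k\ne i}m_k\epsilon_k+s_i}\right)
\le\pr\Big(\sum_km_k\epsilon_k>0\Big)\le1-\lambda^b .
\]
This is \eqref{moment}. In the stated case every step is an equality. \done

\pf{Theorem 1} Fix a true $H_{ij}$ and condition on $\bP^{(-i)}$, so that $c=\alpha/\widehat n_{0i}$ is constant. Every $Q_{kl}$ is non-decreasing in the $p$-values of block $i$, so $R$ is non-increasing in them. Omitting the terms with $\pr(P_{ij}\le cr)=0$,
\begin{align*}
E\left\{\frac{I(P_{ij}\le cR)}R\right\}
&\le c\sum_{r=1}^n\pr(R=r\mid P_{ij}\le cr)\\
&=c\sum_{r=1}^n\big\{\pr(R\le r\mid P_{ij}\le cr)-\pr(R\le r-1\mid P_{ij}\le cr)\big\}\le c .
\end{align*}
The last step is by telescoping, since \eqref{pos} gives $\pr(R\le r\mid P_{ij}\le cr)\le\pr\{R\le r\mid P_{ij}\le c(r+1)\}$. Summing over the true nulls and using Result 1 gives ${\rm FDR}\le\alpha$.

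If the GS method makes $r$ rejections, each has $P_{ij}\le r\alpha/\widehat n_0^{\rm GS}$ and hence $Q_{ij}\le r\alpha$. So $R\ge r$, and Definition 1 rejects them all. \done

\pf{Result 2} Fix a true $H_{ij}$ and condition on $\bP^{(-i)}$. For $v=0,\ldots,s$, put
\[
t_v=\frac{\alpha(1-\lambda)}{W^{(-i)}+v+s},\qquad T_v=\frac{I\{P_{ij}\le B_i(t_v)t_v\}}{B_i(t_v)} .
\]
By \eqref{loo}, $H_{ij}$ contributes at most $T_{W_i}$ to $V/R$, and $E(T_v)\le t_v\le\alpha/\widehat n_{0i}$. If $B_i(t_s)t_s\le\lambda$, then $W_i=s$ implies $T_s=0$, so $T_{W_i}\le T_0+\cdots+T_{s-1}$. Otherwise $W_i=0$ implies $T_0\le1/B_i(t_s)=T_s$, so $T_{W_i}\le T_1+\cdots+T_s$. In both cases $E(T_{W_i})\le s\alpha/\widehat n_{0i}$, and Result 1 gives ${\rm FDR}\le s\alpha$.

For sharpness, let $w_0=q(1-\lambda)$ and take integers $b_0,L\ge2$. For $v=0,\ldots,d$, now put
\[
t_v=\frac{\alpha(1-\lambda)}{(b_0-1)w_0+v+s},\qquad c_v=L^{d-v}t_v ,
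\]
and let $c_s=0$ and $\varepsilon=sc_0/\lambda$. Take $L^d-1$ constant blocks of false nulls, each of the form $(c_v,\lambda,\ldots,\lambda)$, such that for each $v$ exactly $L^{d-v}-1$ of them have minimum at most $c_v$. Take also $b_0$ independent blocks of size $s$ with $q$ true nulls each, distributed as follows for small $\alpha$.
\begin{itemize}
\item With probability $1-\varepsilon$, a uniformly chosen set of $w_0$ true nulls have $p$-value $1$, and all other entries equal $\lambda$.
\item For each true null and each $v$, with probability $c_v-c_{v+1}$, that null has $p$-value $c_v$, exactly $v$ other entries equal $1$, and the rest equal $\lambda$.
\item With the remaining probability, all entries equal $1$.
\end{itemize}
A true null has $\pr(P_{ij}\le c_v)=c_v$ and $\pr(P_{ij}\le\lambda)\le(1-\varepsilon)\lambda+sc_0=\lambda$, so Assumption 1 holds.

Suppose that one true null equals $c_v$ and the other $b_0-1$ random blocks are in the first state. The step is then $t_v$, and exactly $L^{d-v}$ minima are at most $c_v$. For $v'<v$ we have $c_{v'}>L^{d-v'}t_v$, and $\lambda>bt_v$ for small $\alpha$. So the null is rejected and $R=L^{d-v}$. As $c_{v+1}\le c_v/L$,
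\[
{\rm FDR}\ge b_0q\,(1-\varepsilon)^{b_0}(1-1/L)\,s\,t_d .
\]
Divide by $\alpha$, let $\alpha\to0$, and then let $L,b_0\to\infty$. The right side tends to $s$. \done

\pf{Theorem 2} Fix a true $H_{ij}$ and condition on $\bP^{(-i)}$. Put
\[
h=\sqrt{d/2},\qquad u=\sqrt{W^{(-i)}+s},\qquad u'=\sqrt{u^2+d},
\]
and let $F(t)=I\{(i,j)\in\cR_t\}/|\cR_t|$. If $P_{ij}>\lambda$, then $F$ vanishes identically. Otherwise $W_i\le d$, so $\sqrt{W+s}\in[u,u']$.

Suppose that $d\ge1$ and $P_{ij}\le\lambda$. Given $\bP$ and the randomness in $\cR_t$, the variable $\sqrt{W+s}+hU$ has density $1/h$ on a subinterval of $[u,u'+h]$. The latter interval does not depend on block $i$. Hence, by Property 1,
\[
E\{F(\alpha/\widehat n_0^U)\}\le\frac1h\int_u^{u'+h}E\left\{F\left(\frac{\alpha}{\kappa v^2}\right)\right\}dv
\le\frac\alpha{\kappa h}\left(\frac1u-\frac1{u'+h}\right)\le\frac\alpha{\kappa u^2}.
\]
The last inequality is equivalent to $(u-h)(u'-u)\le h^2$, which holds because $u(u'-u)=ud/(u+u')\le d/2=h^2$. If $d=0$, then $F(\alpha/\widehat n_0^U)=F\{\alpha/(\kappa u^2)\}$, and Property 1 gives the same bound directly. Since $\kappa u^2\ge\widehat n_{0i}$, summing over the true nulls and using Result 1 completes the proof. \done

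\pf{Result 3} The largest feasible point exists when any does, because $C$ is bounded and non-decreasing and each $I_k$ contains its right endpoint.

Fix a true $H_{ij}$ and condition on $\bP^{(-i)}$. Let $p$ be its censored $p$-value divided by $t$, so that $\pr(p\le x)\le tx$. Let $C^-(x)$ be the part of $C(x)$ that comes from the other blocks. For $x\ge p$,
\begin{equation}\label{sandwich}
C^-(x)+1\le C(x)\le C^-(x)+1+d .
\end{equation}
Let $X_k(\xi)$ be the largest $x\in I_k$ with $C^-(x)+1\ge x+\xi$, or zero if there is none. Put $X^*=\max_kX_k(\xi_k)$, and define $K$ by $X^*\in I_K$, with $K=2$ if $X^*=0$. These quantities are independent of $p$.

Suppose that $H_{ij}$ is rejected and $X\in I_k$. By \eqref{sandwich}, $p\le X\le X_k(\xi_k-d)$. Also $X\ge X^*$, since otherwise $X^*$ would be feasible. Thus $k\ge K$. As $R=C(X)\ge X+\xi_k$, the contribution of $H_{ij}$ to $V/R$ is at most
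\[
f(p)=\max_{k\ge K}\frac{I\{p\le X_k(\xi_k-d)\}}{\max\{p,\ 4^{k-1}d,\ X^*+3\cdot2^Kd\}} .
\]
The function $f$ is non-increasing, so given the $\xi_k$ we have $Ef(p)\le t\int_0^\infty f$. Define
\[
\Phi_k(\xi)=\int_0^{X_k(\xi)}\frac{dx}{\max\{x,4^{k-1}d\}},\qquad \Delta_k=\Phi_k(\xi_k-d)-\Phi_k(\xi_k).
\]
Splitting the integral at $X^*$, and using $X_k(\xi_k)\le X^*\le4^Kd$, we obtain
\[
\int_0^\infty f\le\frac{X^*}{X^*+3\cdot2^Kd}+\sum_{k\ge K}\Delta_k\le1-\frac3{2^K+3}+\sum_{k\ge K}\Delta_k .
\]
The function $\Phi_k$ is non-increasing with values in $[0,1+\log4]$, and $\xi_k$ is uniform on an interval of length $3\cdot2^kd$. So $E(\Delta_k)\le(1+\log4)/(3\cdot2^k)$. The event $K\le k$ depends only on $\xi_{k+1},\xi_{k+2},\ldots$, and is therefore independent of $\Delta_k$. It follows that
\[
E\int_0^\infty f\le E\left\{1-\frac3{2^K+3}+\frac{2(1+\log4)}{3\cdot2^K}\right\}\le1,
\]
because $3\cdot2^K/(2^K+3)\ge12/7>2(1+\log4)/3$ for $K\ge2$. This proves Property 1.

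For the second statement, put $x=r-12\sqrt{dr}$, which exceeds $4d$ when $r\ge152d$. By \eqref{factor}, $xt\ge r\alpha'/\widehat n_0^{\rm GS}$ for $t=\alpha/\widehat n_0^U$. If $x\in I_k$, then $\xi_k\le12\sqrt{dx}$. Hence $C(x)\ge r\ge x+\xi_k$, and $x$ is feasible. \done

\pf{Theorem 3} Increasing $g$ shrinks $\mathcal A_g$, so we may assume that $\gamma\ge0$ and $g(W)=W+\gamma\sqrt{dW}$ for large $W$. We use the following lemma, which is proved afterwards. In it, $G_l(z)$ is an average share of the rejections made at the $l$th of $J$ widely separated $p$-values, and $z$ is a rescaled number of true nulls. Containing $\mathcal A_g$ forces (ii), and FDR control limits through (iii) how fast the shares can change.

\begin{lemma}
Let $g$ be attainable. Fix $D,\eta>0$ and $u_1>\cdots>u_J$ with $u_1>D+\gamma$. Along a sequence $\delta\to0$ there are numbers $G_l(z)\ge0$, for $l=1,\ldots,J$ and $z\in\{0,\delta,2\delta,\ldots\}\cap[0,D]$, with the following properties, in which all $o(1)$ terms are uniform.
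\begin{itemize}
\item[(i)] $1-o(1)\le\sum_lG_l(z)\le1$.
\item[(ii)] $G_l(z)=o(1)$ if $l<J$ and $u_{l+1}\ge z+\gamma+\eta$.
\item[(iii)] If $z+\delta\le D$ and $\theta\in[0,1]^J$ has $\theta_2=\cdots=\theta_J=0$, then
\[
\sum_l\theta_l\{G_l(z+\delta)-G_l(z)\}\le\delta\Big\{\sum_lG_l(z)(u_l-z)+o(1)\Big\}.
\]
If $g$ is attainable by threshold procedures, this holds for all $\theta\in[0,1]^J$.
\end{itemize}
\end{lemma}

For (a), suppose that $\gamma<\sqrt2$, and choose $\eta>0$ with $(\gamma+3\eta)^2<2$. There is then a continuously differentiable $\psi:\mathbb R\to[0,1]$ with $\psi(v)=\max(v+\eta,0)^2/2$ for $v\le\gamma+2\eta$. Take $D=2/\eta$ and $u_l=D+\gamma+\eta-(l-1)\eta$, with $J$ large enough that $u_J\le\gamma+\eta$. Apply (iii) with $\theta_l=\psi(u_l-z)$ and sum over $z$ by parts. The boundary term at $z=0$ is at least $-1$ and the other is non-negative, so
\[
\delta\sum_z\sum_lG_l(z)\{\psi'(u_l-z)-(u_l-z)\}\le1+o(1).
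\]
If $u_l-z\le\gamma+2\eta$, the expression in braces is at least $\eta$. Otherwise $l<J$ and $u_{l+1}>z+\gamma+\eta$, so $G_l(z)=o(1)$ by (ii). By (i), the left side is at least $\eta D-o(1)=2-o(1)$, a contradiction.

For (b), take $J=2$, $D=3/2$, $u_2=\gamma+\eta$, $u_1=u_2+D$ and $\theta=(1,0)$. Then $G_1(0)=o(1)$ and
\[
G_1(z+\delta)\le(1+D\delta)G_1(z)+\delta\{\gamma+\eta-z+o(1)\}.
\]
Divide by $(1+D\delta)^{1+z/\delta}$, sum over $z$, and use $G_1\ge0$. In the limit, $\int_0^D(\gamma+\eta-z)e^{-Dz}dz\ge0$. Letting $\eta\to0$ gives $\gamma\ge1/D-D/(e^{D^2}-1)>0.48$. \done

\pf{Lemma 1} Let $w_0=q(1-\lambda)$ and $\beta=d(1-\lambda)$. For a large integer $b_0$, put
\[
w=b_0w_0,\quad\sigma=\sqrt{dw},\quad\delta=\beta/\sigma,\quad N_0=\lceil w^{3/4}\rceil,\quad N_1=N_0+\lfloor D/\delta\rfloor,
\]
and $x_l=w+\beta N_0+\sigma u_l$. For a large integer $L$, put
\[
K_l=L^{l+1},\qquad\tau_l=\alpha(1-\lambda)K_l/x_l,\qquad b=b_0+N_1+\sum_l(K_l+L).
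\]
With $\tau_0=0$ we have $\tau_{l-1}\le\tau_l/L$. Take $\alpha$ so small that $\varepsilon=s\tau_J/\lambda<1$. We shall let $\alpha\to0$, then $L\to\infty$, and finally $b_0\to\infty$. Constants in $O(1/L)$ may depend on $b_0$ but not on $\alpha$.

Take a procedure that attains $g$ for these $b$ and $\alpha$. By applying it after a uniformly random permutation of the blocks, and of the positions within each block, we may assume that it treats blocks and positions symmetrically. This preserves FDR control, containment of $\mathcal A_g$, and the threshold property.

\vskip 5pt
\emph{Step 1: the procedure on fixed data.} Consider data made up of blocks of the following types.
\begin{center}
\begin{tabular}{ll}
$Z_l$: & one entry $\tau_l$ and $d$ entries $\lambda$;\\
$S_l$: & one entry $\tau_l$ and $d$ entries $1$;\\
$T$: & $w_0$ entries $1$ and the rest $\lambda$;\\
$F$: & all entries $\lambda$.
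\end{tabular}
\end{center}
Let $k_l$ and $a_l$ be the numbers of blocks of types $Z_l$ and $S_l$. We need only data with $K_l\le k_l\le K_l+L+N_1+1$ and $\sum_la_l\le N_1+1$. If $g(W)\le x_l$, then $\mathcal A_g$ contains every entry that is at most $\tau_l$, and so $R\ge K_l$.

Call the data \emph{good} if $g(W)\le x_1$. For good data, let $\rho_l=E(R_l/R)$, where $R_l$ counts the rejected entries equal to $\tau_l$ and the expectation is over the randomization. For other data, put $\rho_l=0$. We claim that
\begin{align}
\textstyle\sum_l\rho_l&\ge1-n^2\alpha/\lambda&&\mbox{for good data},\label{A1}\\
\rho_l&=O(1/L)&&\mbox{if $l<J$ and }g(W)\le x_{l+1},\label{A2}\\
K_l\,E\{I(e\mbox{ is rejected})/R\}&\ge\rho_l-O(1/L).\label{A3}
\end{align}
In \eqref{A3}, $e$ is the entry $\tau_l$ of any given block of type $Z_l$. If $l=1$, or if the procedure is a threshold procedure, the block may also be of type $S_l$.

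To prove \eqref{A1}, take an entry equal to $\lambda$ or $1$. Consider the distribution in which it is the only true null, it keeps its value with probability $\lambda$ and equals $1$ otherwise, and all other entries are constant. This satisfies Assumption 1. FDR control then shows that, on the given data, the entry is rejected with probability at most $n\alpha/\lambda$. Summing over such entries gives \eqref{A1}.

Statement \eqref{A2} follows from $R\ge K_{l+1}$. For \eqref{A3} we may assume that the data are good. For type $Z_l$, symmetry and $R\ge K_1$ show that the expectation is at least $(\rho_l-a_l/K_1)/k_l$. For type $S_l$, in the two permitted cases $e$ is rejected whenever $R_l>0$, so the expectation is at least $\rho_l/(k_l+a_l)$. Both bounds give \eqref{A3}.

\vskip 5pt
\emph{Step 2: a family of distributions.} Fix $N\in[N_0,N_1]$ and a vector $\theta$ permitted in (iii). We use $b$ independent blocks, with the following \emph{typical} laws.
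\begin{itemize}
\item There are $b_0$ \emph{ordinary} blocks, each with $q$ true nulls. Each is of type $T$, with its $w_0$ ones placed uniformly among its true nulls.
\item There are $N$ \emph{mixed} blocks, each with a label $l$, one false null equal to $\tau_l$, and $d$ true nulls. Each is of type $S_l$ with probability $1-\lambda$ and of type $Z_l$ otherwise.
\item The other blocks are constant and contain only false nulls. Of these, $k_l^0$ are of type $Z_l$ for each $l$, and the rest are of type $F$.
\end{itemize}
An ordinary or mixed block follows its typical law with probability $1-\varepsilon$. For each of its true nulls and each $l$, with probability $\tau_l-\tau_{l-1}$ that null instead equals $\tau_l$. In that event an ordinary block is of type $S_l$ with probability $\theta_l$ and of type $Z_l$ otherwise, and a mixed block is of type $Z_l$. With the remaining probability all entries equal $1$. Each true null has $\pr(P_{ij}\le\tau_l)=\tau_l$ and $\pr(P_{ij}\le\lambda)\le(1-\varepsilon)\lambda+s\tau_J=\lambda$. So Assumption 1 holds, and ${\rm FDR}\le\alpha$.

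We average this inequality over the parameters. Choose $k^0$ uniformly from the box $\prod_l\{K_l+1,\ldots,K_l+L\}$. Independently, draw a probability vector uniformly from the simplex, and draw the $N$ labels independently from it. Under the typical laws, the number $Y_N$ of mixed blocks of an $S$ type is ${\rm Bin}(N,1-\lambda)$. Given $Y_N=y$, the vector $a$ of their label counts is uniform on
\[
\Sigma_y=\Big\{a\in\mathbb Z_{\ge0}^J:\sum_la_l=y\Big\},
\]
by the Dirichlet integral. For $0\le y\le N_1+1$, let $\mu_l(y)$ be the average of $\rho_l$ over data with $b_0-1$ blocks of type $T$, with $k$ uniform on the box, and with $a$ independently uniform on $\Sigma_y$. These data have $W=w-w_0+dy$. The numbers $\mu_l(y)$ do not depend on $N$ or $\theta$.

\vskip 5pt
\emph{Step 3: the FDR inequality.} For each true null, keep only its contribution to the FDR from the events that it equals some $\tau_l$ while all other blocks follow their typical laws. Such an event has probability at least
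\[
(1-\varepsilon)^b(1-1/L)\,\alpha(1-\lambda)K_l/x_l ,
\]
and \eqref{A3} applies on it. Given the types of the random blocks, $k$ is a translate of $k^0$, within total variation distance $(N_1+1)/L$ of the uniform law on the box. Adding a block of type $S_l$ turns the uniform law on $\Sigma_y$ into the uniform law on $\{a\in\Sigma_{y+1}:a_l\ge1\}$. Since $|\Sigma_y|/|\Sigma_{y+1}|=(y+1)/(y+J)$, this is within distance $J/(y+1)$ of the uniform law on $\Sigma_{y+1}$.

Divide the averaged inequality by $\alpha$. Let $\alpha\to0$ and then $L\to\infty$, along subsequences on which the finitely many $\mu_l(y)$ converge, and keep the same notation for the limits. We obtain
\begin{multline}\label{key}
\sum_l\frac w{x_l}E\left\{(1-\theta_l)\mu_l(Y_N)+\theta_l\mu_l(Y_N+1)-\frac J{Y_N+1}\right\}\\
+\frac{\beta N}{x_1}\,\pr\{g(w+dY_{N-1})\le x_1\}\le1 .
\end{multline}
The first term comes from the $b_0q=w/(1-\lambda)$ true nulls in ordinary blocks. The second comes from the $dN$ true nulls in mixed blocks, for which we used $x_l\le x_1$ and \eqref{A1}. Moreover, $\sum_l\mu_l(y)\le1$. By \eqref{A1} there is equality if $g(w-w_0+dy)\le x_1$, and by \eqref{A2}, $\mu_l(y)=0$ if $g(w-w_0+dy)\le x_{l+1}$.

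\vskip 5pt
\emph{Step 4: large $b_0$.} For $z=(N-N_0)\delta$, define $G_l(z)=E\mu_l(Y_N)$. Conditioning on one Bernoulli trial gives
\begin{equation}\label{diff}
G_l(z+\delta)-G_l(z)=(1-\lambda)E\{\mu_l(Y_N+1)-\mu_l(Y_N)\}.
\end{equation}
As $N$ is of order $w^{3/4}$, Hoeffding's inequality shows that $|Y_N-(1-\lambda)N|\le w^{2/5}$ except with probability $o(1/w)$. Outside that exceptional event,
\[
g(w-w_0+dY_N)=w+\beta N_0+\sigma\{z+\gamma+o(1)\}.
\]
The same argument applies to $g(w+dY_{N-1})$. Comparing with $x_l=w+\beta N_0+\sigma u_l$ proves (i) and (ii), with errors $o(1/w)$, and shows that the probability in \eqref{key} is $1-o(1/w)$.

Next, $E\{1/(Y_N+1)\}\le1/\{(N+1)(1-\lambda)\}=O(w^{-3/4})$. Since $\sigma/w=\delta/(1-\lambda)$,
\[
\frac w{x_l}+\frac{\beta N}{x_1}=\frac{w+\beta N}{x_l}+O(w^{-3/4})=1-\frac{\delta(u_l-z)}{1-\lambda}+O(w^{-3/4}).
\]
Substituting these estimates and \eqref{diff} into \eqref{key} yields
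\[
\sum_l\frac w{x_l}\,\theta_l\{G_l(z+\delta)-G_l(z)\}\le\delta\sum_lG_l(z)(u_l-z)+O(w^{-3/4}).
\]
Replace $\theta_l$ by $\theta_lx_l/x_1$, which is again permitted, and multiply by $x_1/w=1+o(1)$. Since $w^{-3/4}=o(\delta)$, this proves (iii). \done

\end{document}
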